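# On unitarity of the modular group action in modular tensor categories

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

In this paper we give a short proof of the main theorem of Kirillov's paper [Ki]. Let $\mathcal C$ be a hermitian modular tensor category with simple objects $X_i$ of dimensions $d_i$, and let $H=\bigoplus X_i\otimes X_i^*$. For each simple object $U$, the group $SL_2(\mathbb Z)$ acts projectively on $\operatorname{Hom}(H,U)$ (see [MS, Lyu]). The theorem [Ki, Theorem 2.5] says that this action preserves the natural inner product. We prove it in the same generality: over any field with involution, and with no positivity assumption.

The difficulty lies in the generator $S$. The direct proofs known to us rest on the *killing identity* for the matrix $s$ of Hopf link invariants:

$$\sum_j s_{ij}d_j=\delta_{i0}\sum_j d_j^2. \tag{0.1}$$

In [Ki] it is quoted from [Tu] and used to identify $S^2$ with the charge conjugation $C$. Two more graphical arguments then show that the adjoint of $S$ is $SC^{-1}$.

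The shortest earlier proof we know is Kitaev's [Kit, Theorem E.12], written for unitary categories; see also [WW, Appendix B]. He recognizes the product of $S$ and its adjoint as a circle around two strands, and applies (0.1). That identity needs its own proof. One shows that parallel circles multiply according to the fusion rules and uses the symmetries of the fusion coefficients (see [Mu, Lemmas 2.4 and 2.13]), or one develops handle slides or Gauss sums (see [Tu, II.3], [BK, Section 3.1]).

We show that this preliminary stage can be omitted. We weight the circle by a column of $s^{-1}$, so that it kills every nontrivial simple object by definition. This gives the unitarity relation for $S$ with unknown weights. The case $U=\mathbf 1$ of that same relation is a formula for $s^{-1}$, and the weights are read off from the symmetry of this matrix. The whole proof thus consists of one picture and linear algebra, and (0.1) comes out as a consequence.

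Two ingredients are borrowed. The picture is the one in Kitaev's computation. The idea of defining weights by a linear system with matrix $s$, and identifying them afterwards by a matrix argument, comes from [RT2] and [Tu, II.3], where the system is chosen so as to cancel a twist. Our contribution is to combine them so that the unitarity computation determines its own weights.

Section 1 contains the definitions, and Section 2 the proof. Section 3 is not needed for unitarity. It derives the relations of the modular group from the same picture, so that even the existence of the action need not be quoted. We do not revisit the application to Macdonald polynomials in [Ki, Section 5].

## 1. Modular tensor categories

This section only fixes notation. We take for granted the basic calculus of ribbon categories: labeled ribbon graphs define morphisms, and isotopic graphs define equal ones ([RT1], [Tu, Chapter I]).

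### Ribbon and modular categories

Let $\mathcal C$ be a strict ribbon category over a field $\mathbb K$, with braiding $c_{V,W}$, twist $\theta_V$ and trace $\operatorname{Tr}$. We denote the cups and caps by

$$b_V:\mathbf 1\to V\otimes V^*,\quad e_V:V^*\otimes V\to\mathbf 1,\quad b'_V:\mathbf 1\to V^*\otimes V,\quad e'_V:V\otimes V^*\to\mathbf 1,$$

and put $M_{V,W}=c_{W,V}c_{V,W}$.

We assume that every object is a finite direct sum of simple objects $X_i$, $i\in I$, where $I$ is finite, $X_0=\mathbf 1$ and $\operatorname{Hom}(X_i,X_j)=\delta_{ij}\mathbb K$. A subscript $i$ stands for $X_i$. We write $d_i=\dim X_i=\dim X_i^*$ and regard $\theta_i$ as a scalar.

By duality, the spaces $\operatorname{Hom}(\mathbf 1,X_i^*\otimes X_k)$ and $\operatorname{Hom}(X_i^*\otimes X_k,\mathbf 1)$ vanish for $i\ne k$. For $i=k$ they are lines spanned by $b'_i$ and $e_i$, and $\mathbf 1$ is a direct summand. Hence $d_i=e_ib'_i\neq0$, and the projector of $X_i^*\otimes X_k$ onto its $\mathbf 1$-isotypic component is

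$$\delta_{ik}\,d_i^{-1}\,b'_ie_i. \tag{1.1}$$

Let $s_{ij}=\operatorname{Tr}M_{X_i^*,X_j}$. This is the value of a Hopf link with components labeled $i$ and $j$, so

$$s_{ij}=s_{ji},\qquad s_{i0}=d_i. \tag{1.2}$$

The category is *modular* if the matrix $s=(s_{ij})$ is invertible.

### Hermitian categories

Let $x\mapsto\bar x$ be an involution of $\mathbb K$. A *hermitian structure* on $\mathcal C$ (see [Tu, II.5]) is an antilinear involutive operation $\operatorname{Hom}(V,W)\to\operatorname{Hom}(W,V)$, $f\mapsto f^\dagger$, such that

$$(fg)^\dagger=g^\dagger f^\dagger,\quad (f\otimes g)^\dagger=f^\dagger\otimes g^\dagger,\quad c^\dagger=c^{-1},\quad\theta^\dagger=\theta^{-1},\quad b^\dagger=e',\quad e^\dagger=b'.$$

Thus $\dagger$ reflects a tangle in a horizontal plane and reverses its arrows. In particular, $\bar d_i=d_i$ and $\bar\theta_i=\theta_i^{-1}$. The morphism $\bar f:V^*\to W^*$ of [Ki] is the transpose of $f^\dagger$.

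From now on $\mathcal C$ is hermitian and modular.

### The action and the inner product

For $f\in\operatorname{End}(X^*\otimes Y)$, define its *quarter turn* by

$$\rho(f)=(1_X\otimes 1_{X^*}\otimes e'_Y)(1_X\otimes f\otimes 1_{Y^*})(b_X\otimes 1_Y\otimes 1_{Y^*}):\ Y\otimes Y^*\to X\otimes X^*.$$

The duality axioms give $\rho(b'_Xe_X)=1_{X\otimes X^*}$. The morphism

$$K_{X,Y}=\rho(M_{X^*,Y})$$

is the *clasp*: a cup labeled $X$ hooked through a cap labeled $Y$.

As in [Ki, (1.14), (1.25)], we are given $D,\zeta\in\mathbb K$ with

$$D^2=\sum_i d_i^2,\qquad \bar D=D,\qquad \zeta\bar\zeta=1.$$

We will see in (2.4) that $D\ne0$ automatically. The particular value of $\zeta$ matters only in Section 3.

**Definition 1.1** ([Ki, Definition 1.8]). The endomorphisms $S,T$ of $H=\bigoplus_i X_i\otimes X_i^*$ have components $X_j\otimes X_j^*\to X_i\otimes X_i^*$ given by

$$S_{ij}=\frac{d_j}{D}K_{ij},\qquad T_{ij}=\delta_{ij}\frac{\theta_i}{\zeta}.$$

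The generators of the modular group act on $\operatorname{Hom}(H,U)$ by $S_U\Phi=\Phi S$ and $T_U\Phi=\Phi T$.

**Definition 1.2.** Let $U$ be simple, and let $\Phi,\Psi\in\operatorname{Hom}(H,U)$ have components $\Phi_i,\Psi_i:X_i\otimes X_i^*\to U$. Their inner product is

$$(\Phi,\Psi)=\frac1{\sqrt{\dim U}}\sum_i\frac1{d_i}\operatorname{Tr}(\Phi_i\Psi_i^\dagger). \tag{1.3}$$

This is the product [Ki, (2.1), (2.2)], taken summand by summand as in that paper, with $\sqrt{\dim (X_i\otimes X_i^*)}=d_i$. The constant in front plays no role.

## 2. Invariance of the inner product

Write $\operatorname{Tr}_Z$ for the partial trace over a last tensor factor $Z$, and let

$$O_Z(W)=\operatorname{Tr}_Z M_{W,Z}\in\operatorname{End}W.$$

This is a circle labeled $Z$ around a strand labeled $W$. It is natural in $W$, because the braiding is. On a simple object it is a scalar, which we find by taking the trace:

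$$O_j(X_i^*)=s_{ij}/d_i. \tag{2.1}$$

**Lemma 2.1.** *For any objects $X,Y,Z$ we have $K_{X,Z}K_{Y,Z}^\dagger=\rho\bigl(O_Z(X^*\otimes Y)\bigr)$.*

*Proof.* A clasp placed on top of a reflected clasp is the left tangle of Figure 1. It is the quarter turn of the right tangle, which is $O_Z(X^*\otimes Y)$. ∎

```
 X |     .-----.     | X*          X* |   | Y
   '-----------|-----'             .---------.
         |     | Z                 |  |   |  | Z
   .-----------|-----.             '--|---|--'
 Y |     '-----'     | Y*             |   |
```

*Figure 1. Morphisms are read upwards. Remark 2.4 gives the same argument in formulas.*

**Theorem 2.2.** *For every simple object $U$, the operators $S_U$ and $T_U$ are invertible and preserve the inner product (1.3). Hence this inner product is invariant under the projective action of $SL_2(\mathbb Z)$ on $\operatorname{Hom}(H,U)$.*

*Proof.* The operator $T_U$ multiplies $\Phi_i$ by the scalar $\theta_i/\zeta$, whose conjugate is its inverse. So only $S_U$ needs an argument.

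Put $w_j=(s^{-1})_{j0}$. By (2.1), the natural endomorphism $\sum_j w_jO_j$ acts on $X_i^*$ by $\delta_{i0}$. On any object it is therefore the projector onto the $\mathbf 1$-isotypic component. Evaluate it on $X_i^*\otimes X_k$ and apply $\rho$. Lemma 2.1 and (1.1) give

$$\sum_j w_j\,K_{ij}K_{kj}^\dagger=\frac{\delta_{ik}}{d_i}\,1_{X_i\otimes X_i^*}. \tag{2.2}$$

This relation determines the weights. Indeed, $e'_iK_{ij}$ lies in the line $\operatorname{Hom}(X_j\otimes X_j^*,\mathbf 1)=\mathbb Ke'_j$, and $e'_iK_{ij}b_j$ is the Hopf link $s_{ij}$. Thus

$$e'_iK_{ij}=\frac{s_{ij}}{d_j}\,e'_j,\qquad K_{kj}^\dagger b_k=\frac{\overline{s_{kj}}}{d_j}\,b_j, \tag{2.3}$$

where the second formula is the adjoint of the first. Composing (2.2) with $e'_i$ on the left and $b_k$ on the right, we get

$$\sum_j s_{ij}\,\frac{w_j}{d_j}\,\overline{s_{kj}}=\delta_{ik},\qquad\text{that is,}\qquad (s^{-1})_{jk}=\frac{w_j}{d_j}\,\overline{s_{kj}}.$$

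Since $s^{-1}$ is symmetric,

$$w_k=(s^{-1})_{k0}=(s^{-1})_{0k}=w_0d_k,\qquad 1=\sum_k s_{0k}w_k=w_0D^2. \tag{2.4}$$

Hence $w_j=d_j/D^2$. Now $(\Phi S)_j=\frac{d_j}{D}\sum_i\Phi_iK_{ij}$, so (2.2) yields

$$\sum_j\frac1{d_j}(\Phi S)_j(\Psi S)_j^\dagger=\sum_{i,k}\Phi_i\Bigl(\sum_j w_jK_{ij}K_{kj}^\dagger\Bigr)\Psi_k^\dagger=\sum_i\frac1{d_i}\Phi_i\Psi_i^\dagger .$$

Taking traces gives $(\Phi S,\Psi S)=(\Phi,\Psi)$. Finally, (2.2) exhibits a right inverse of $S$, which is two-sided because $\operatorname{End}H$ is finite-dimensional:

$$(S^{-1})_{jk}=\frac{d_k}{D}K_{kj}^\dagger. \tag{2.5}$$

∎

**Remark 2.3.** The killing identity (0.1) is the statement $w_j=d_j/D^2$, so it has been proved along the way. We never fused two circles or slid a strand over one, and the only multiplicity used was that of $\mathbf 1$ in $X_i^*\otimes X_k$. Gauss sums, the operator $C$ and the relations of the modular group did not appear.

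**Remark 2.4.** Lemma 2.1 can be checked without the figure. Put $W=X^*\otimes Y$. By definition, $K_{X,Z}K_{Y,Z}^\dagger=(1_X\otimes g)(b_X\otimes 1_{Y\otimes Y^*})$, where

$$\begin{aligned}
g&=\operatorname{Tr}_Z\bigl[M_{X^*,Z}\,(1_{X^*}\otimes e'_Y\otimes 1_Z)(1_W\otimes M_{Y^*,Z}^{-1})\bigr]\\
&=(1_{X^*}\otimes e'_Y)\operatorname{Tr}_Z\bigl[M_{W\otimes Y^*,Z}\,(1_W\otimes M_{Y^*,Z}^{-1})\bigr]\\
&=(1_{X^*}\otimes e'_Y)\operatorname{Tr}_Z\bigl[(1_W\otimes c_{Z,Y^*})(M_{W,Z}\otimes 1_{Y^*})(1_W\otimes c_{Z,Y^*}^{-1})\bigr]\\
&=(1_{X^*}\otimes e'_Y)\bigl(O_Z(W)\otimes 1_{Y^*}\bigr).
\end{aligned}$$

The three steps are naturality of $M$, the hexagon axiom, and cancellation of two opposite crossings of $Y^*$ with the circle.

## 3. Relations in the modular group

For completeness, we show that the same method gives the known relations between $S$ and $T$ ([Lyu], [Ki, Theorems 1.9 and 1.10]). Let $p^\pm=\sum_i\theta_i^{\pm1}d_i^2$.

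**Theorem 3.1.** *We have $p^+p^-=D^2$. If $D\zeta^3=p^+$, as in [Ki], then*

$$(ST)^3=(TS)^3=S^2,\qquad S^2T=TS^2,\qquad S^4=\theta_H^{-1}.$$

*Consequently $S_U,T_U$ define a projective representation of $SL_2(\mathbb Z)$, with $S_U^4=\theta_U^{-1}$.*

*Proof.* Choose $u_j$ with $\sum_j s_{ij}u_j=\theta_id_i$. By (2.1), $\sum_j u_jO_j$ is the twist, which equals $\theta_i\theta_kM_{X_i^*,X_k}$ on $X_i^*\otimes X_k$. Lemma 2.1 gives

$$\theta_i\theta_kK_{ik}=\sum_j u_jK_{ij}K_{kj}^\dagger.$$

By (2.5), this means $tStS=SA$, where $t=\operatorname{diag}(\theta_j)$ and $A=\operatorname{diag}(a_j)$ with $a_j=Du_j/d_j$.

By (2.3), $S$ acts on the basis $e'_i$ of $\operatorname{Hom}(H,\mathbf 1)$ by the matrix $s/D$. Hence $(sts)_{ij}=D\theta_i^{-1}s_{ij}a_j$. Since $sts$ is symmetric, its entries $(0,j)$ and $(j,0)$ give $a_j=a_0\theta_j^{-1}$. Its entry $(0,0)$ gives $a_0=p^+/D$. Therefore

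$$tStSt=\frac{p^+}{D}\,S.$$

Both $S$ and $t$ preserve the nonzero form on $\operatorname{Hom}(H,\mathbf 1)$, and $\overline{p^+}=p^-$, so $p^+p^-=D^2$. If $D\zeta^3=p^+$, the last display reads $TSTST=S$. It follows that $(ST)^3=(TS)^3=S^2$ and $TS^2=T(ST)^3=(TS)^3T=S^2T$.

It remains to compute $S^4$. Let $Y,Z$ be simple, and let $\sigma_1,\sigma_2$ denote the braidings of adjacent factors in $Z^*\otimes Y\otimes Y^*$ and its permutations. Naturality gives $(1\otimes e'_Y)\sigma_1\sigma_2^2\sigma_1=1\otimes e'_Y$. Using the braid relation and $e'_Y=\theta_Ye_Yc_{Y,Y^*}$, we obtain

$$(1\otimes e'_Y)\sigma_1^{-2}=(1\otimes e'_Y)\sigma_1\sigma_2^2\sigma_1^{-1}=(1\otimes e'_Y)\sigma_2^{-1}\sigma_1^2\sigma_2=\theta_Y(1\otimes e_Y)\sigma_1^2\sigma_2 .$$

Bending the lower end of the strand $Z^*$ upwards turns the left side into the reflected clasp, so

$$K_{Y,Z}^\dagger=\theta_Y\,K_{Z,Y^*}\,c_{Y,Y^*}.$$

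By (2.5), this says that $S^{-1}=SJ$, where $J$ has components $\theta_ic_{X_i,X_i^*}$. Here $X_i^*\otimes X_i$ is identified canonically with the summand of $H$ belonging to the simple object $X_i^*$. On the $i$-th summand, $J^2=\theta_i^2M_{X_i,X_i^*}=\theta_{X_i\otimes X_i^*}$. Thus $S^4=J^{-2}=\theta_H^{-1}$.

The last assertion follows from $\Phi\theta_H=\theta_U\Phi$ and the presentation of $SL_2(\mathbb Z)$ by the relations $(ST)^3=S^2$, $S^4=1$. ∎
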